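\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wtil}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Jac}{Jac}
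\DeclareMathOperator{\aug}{aug}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Jacobian groups over the full group ring]
{Fitting ideals of Jacobian groups of graphs\\ over the full group ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite abelian group $\Gamma$ act on a finite connected graph.
For unramified coverings, Kataoka computed the Fitting ideal of the Jacobian group modulo the norm element, and left open the Fitting ideal over $\Z[\Gamma]$ itself.
We determine this ideal.
More generally, we give explicit generators whenever $\Gamma$ acts freely on the directed edges, which allows arbitrary ramification at the vertices.
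For every action, we show that the ideal is an equivariant zeta value times a factor depending only on the locus where the action is not free.
We compute this factor for groups of prime order, and show that the stabilizers no longer determine it once edges may be fixed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Jacobian group $\Jac(Y)$ of a finite connected graph $Y$ is a finite abelian group whose order is the number $\kappa_Y$ of spanning trees.
An action of a finite abelian group $\Gamma$ on $Y$ makes it a $\Z[\Gamma]$-module.
The subject of this paper is the ideal
\[
\Fitt_{\Z[\Gamma]}(\Jac(Y)).
\]
The definitions are recalled in \S \ref{sec:graphs}.

Suppose first that $\Gamma$ is the Galois group of an unramified covering $Y/X$, and write $N_\Gamma = \sum_{\gamma \in \Gamma} \gamma$.
Kataoka \cite[Theorem 1.1]{Kat} computed the image of this ideal in $\Z[\Gamma]/(N_\Gamma)$.
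The determination of the ideal itself is left open in \cite[\S 1.1]{Kat}.
For ramified coverings, Vetluzhskikh and Zakharov \cite{VZ} gave a formula for the order of $\Jac(Y)$.
Recently Gambheera \cite[Theorem 6.1]{Gam} computed, over $\Z_p[\Gamma]$, the Fitting ideal of the Picard group, which is an extension of $\Z$ by $\Jac(Y)$.
That result provides annihilators of $\Jac(Y)$, but not its Fitting ideal.

We solve Kataoka's problem, and then the same problem for all ramified abelian coverings.
No prime is inverted.
We also examine how much of the answer survives for arbitrary actions.

\subsection{Main result for unramified coverings}\label{ss:main_unr}

We follow the notation of \cite{Kat}.
Write $\Gamma = \langle \sigma_1 \rangle \times \cdots \times \langle \sigma_s \rangle$, let $n_l$ be the order of $\sigma_l$, and put
\[
\tau_l = \sigma_l - 1, \qquad
\nu_l = \sum_{i=0}^{n_l-1} \sigma_l^i, \qquad
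D_l = \sum_{i=0}^{n_l-1} i \sigma_l^i, \qquad
\hat{\nu}_l = \prod_{k \neq l} \nu_k.
\]
Let $\cM(\Gamma)$ be the ideal generated by the monomials $\nu_1^{e_1} \cdots \nu_s^{e_s} \tau_1^{f_1} \cdots \tau_s^{f_s}$ of total degree $s-2$ with $e_l \in \{0, 1\}$ and $f_l \geq 0$.
It is zero if $s \leq 1$.
Using parentheses for generated $\Z[\Gamma]$-submodules of $\Q[\Gamma]$, we put
\[
\cF(\Gamma) = \sum_{l=1}^s \left( \frac{\hat{\nu}_l D_l}{n_l} \right) + \cM(\Gamma).
\]

\begin{thm}\label{thm:unr}
Let $Y/X$ be an unramified abelian covering of connected graphs with Galois group $\Gamma$.
Let $Z_{Y/X}$ be the determinant over $\Z[\Gamma]$ of the Laplacian of $Y$.
Then
\[
\Fitt_{\Z[\Gamma]}(\Jac(Y)) = (\kappa_X N_\Gamma) \oplus Z_{Y/X} \, \cF(\Gamma).
\]
\end{thm}

Reducing modulo $N_\Gamma$ recovers \cite[Theorem 1.1]{Kat}.
An ideal of $\Z[\Gamma]$ is in general smaller than the product of its images in $\Z$ and in $\Z[\Gamma]/(N_\Gamma)$.
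The theorem shows that the Fitting ideal of $\Jac(Y)$ is the whole product.

\subsection{Main result for ramified coverings}\label{ss:main_ram}

We call an action of $\Gamma$ on $Y$ \emph{harmonic} if it is free on the directed edges (cf.~Corry \cite{Cor}).
All the ramified abelian coverings of finite graphs in \cite{Gam, GV, VZ} arise from harmonic actions.
We also allow an element of $\Gamma$ to flip an edge, as happens in Cayley graphs.
Each orbit of flipped edges is flipped by a unique element, which has order two.
Let $\rho_Y \in \Gamma$ be the product of these elements over all such orbits.

Let $V$ be the set of orbits of vertices, let $\Gamma_v$ be the stabilizer of any vertex in $v \in V$, and put $V_\ram = \{ v \in V \mid \Gamma_v \neq 1 \}$.
For $S \subset V$ we put
\[
G_S = \Gamma / \langle \Gamma_v \mid v \notin S \rangle, \qquad
\cN_S = \prod_{v \notin S} N_{\Gamma_v}.
\]
Multiplication by $\cN_S$ gives a well-defined map $\Q[G_S] \to \Q[\Gamma]$.
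A bar over an element or a subgroup of $\Gamma$ denotes its image in $G_S$.

The formula has three ingredients.
The first is a unit $\theta_Y$ of $\Q[\Gamma]$ whose components are minors of the equivariant Laplacian (Definition \ref{defn:theta}).
With $\eps = N_\Gamma/\#\Gamma$, it equals $Z_{Y/X} + \kappa_X \eps$ in the unramified case.
The second is the following variant of $\cF(\Gamma)$, defined for $\gamma = \sigma_1^{m_1} \cdots \sigma_s^{m_s}$:
\begin{equation}\label{eq:Ftilde}
\wtil{\cF}(\Gamma, \gamma)
= (N_\Gamma) + \sum_{l=1}^s \left( \frac{(1-\eps) \hat{\nu}_l D_l + m_l N_\Gamma}{n_l} \right) + (1-\eps) \cM(\Gamma).
\end{equation}
The third is an ideal $\cG(\Gamma; H_1, \dots, H_r)$ attached to subgroups $H_1, \dots, H_r$ of $\Gamma$.
It is given by an explicit finite list of generators in Definition \ref{defn:G}.
For cyclic subgroups $H_j = \langle h_j \rangle$ the list reduces to
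\begin{equation}\label{eq:Gcyc}
\cG(\Gamma; H_1, \dots, H_r) =
\begin{cases}
(h_1 - 1 + \eps) \, \wtil{\cF}(\Gamma, h_1) & (r = 1),\\
(h_1 - 1) \cdots (h_r - 1) \, \cF(\Gamma) & (r \geq 2).
\end{cases}
\end{equation}

\begin{thm}\label{thm:ram}
Let a finite abelian group $\Gamma$ act harmonically on a connected graph $Y$.
Then
\[
\Fitt_{\Z[\Gamma]}(\Jac(Y)) = \theta_Y \sum_{S \subset V_\ram} \cN_S \, \cA_S,
\]
where $\cA_\emptyset = \wtil{\cF}(G_\emptyset, \ol{\rho_Y})$ and $\cA_S = \cG(G_S; (\ol{\Gamma_v})_{v \in S})$ for $S \neq \emptyset$.
\end{thm}

Theorem \ref{thm:unr} is the case $V_\ram = \emptyset$, $\rho_Y = 1$.
The sum there is direct because $\eps Z_{Y/X} = 0$.

\subsection{Arbitrary actions}\label{ss:main_gen}

One may hope that for every action the Fitting ideal is determined by $\theta_Y$ and the $\Gamma$-sets of vertices and edges.
This is false, even for faithful actions of any given prime order (Example \ref{eg:counter}).
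The statement that does hold in general is as follows.
Call an edge \emph{singular} if a non-trivial element of $\Gamma$ fixes or flips it.
Let $Y^\sing$ be the subgraph formed by the singular edges, their endpoints, and the vertices with non-trivial stabilizer.

\begin{thm}\label{thm:gen}
Let a finite abelian group $\Gamma$ act on a connected graph $Y$.
\begin{itemize}
\item[(1)]
The fractional ideal $\theta_Y^{-1} \Fitt_{\Z[\Gamma]}(\Jac(Y))$ depends only on the isomorphism class of $Y^\sing$ as a graph with $\Gamma$-action.
\item[(2)]
Suppose that $\Gamma = \langle \sigma \rangle$ has prime order $p$.
Suppose also that the subgraph $Y_0$ of fixed vertices and fixed directed edges has $m + 1 \geq 1$ vertices.
Put $c = \dim_{\bF_p} (\Jac(Y_0) \otimes \bF_p)$.
Then
\[
\Fitt_{\Z[\Gamma]}(\Jac(Y))
= \theta_Y \cdot \left( p^m \eps + \kappa_{Y_0} (1 - \eps), \ (\sigma - 1)^{\max\{c, 1\}} \right).
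\]
\end{itemize}
\end{thm}

An action of prime order without fixed vertices is harmonic, so Theorems \ref{thm:ram} and \ref{thm:gen}(2) settle all actions of prime order.
For non-harmonic actions of other groups we do not give a closed form for the factor in (1).

\subsection{Idea of proof}\label{ss:idea}

As in \cite{Kat}, we first separate the zeta value from an algebraic factor and then compute that factor.
In \cite{Kat} the separation uses shifted Fitting ideals.
This requires a torsion Picard group, which forces the passage to $\Z[\Gamma]/(N_\Gamma)$.
We instead view $\Jac(Y)$ as the cokernel of a map between two lattices that need not be projective.
If such a map is modified by one that factors through a free module, the Fitting ideal of the cokernel is multiplied by a determinant (Lemma \ref{lem:compare}).
This reduces the unramified case to a quotient of the augmentation ideal by one element.

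In the ramified case we sort the minors of a presentation by the Laplacian relations they involve.
The description of these relations is due to Gambheera and Valli\`eres \cite{GV}, and a sum over subsets of $V_\ram$ already occurs in \cite{Gam} for the Picard group.
For the Jacobian group, the coefficients are Fitting ideals of degree zero parts of permutation modules.
Such modules also occur in Iwasawa theory; see Greither--Kataoka--Kurihara \cite{GKK}.

We compute these ideals using Fox derivatives \cite{Fox} and the resolution of $\Z$ employed by Greither--Kurihara \cite{GK}.
The indexing of minors by graphs comes from Greither--Kurihara--Tokio \cite{GKT} and \cite[\S 4.2]{Kat}.
Our Proposition \ref{prop:key} extends the latter computation from one additional row to any number of rows, with forests in place of trees.

\subsection{Organization of this paper}

We fix notation and define $\theta_Y$ in \S \ref{sec:graphs}.
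Theorem \ref{thm:ram} is reduced to two algebraic problems in \S \ref{sec:red}, and these are solved in \S \ref{sec:alg}.
Theorem \ref{thm:gen} is proved in \S \ref{sec:gen}.

\section{Graphs with group actions and their Jacobian groups}\label{sec:graphs}

\subsection{Algebraic conventions}

Put $R = \Z[\Gamma]$.
Let $\aug$ be the augmentation map and $I \subset R$ the augmentation ideal.
The map $\gamma \mapsto \gamma - 1$ induces an isomorphism $\Gamma \simeq I/I^2$.

Let $P$ be a free $R$-module of rank $n$ and $W$ a submodule.
The ideal $\Fitt_R(P/W)$ is generated by the determinants $\det(w_1, \dots, w_n)$, where the $w_i$ run over any generating set of $W$.
It depends only on the module $P/W$ and commutes with base change \cite[\S 3.1]{Nor}.

For a character $\chi \colon \Gamma \to \C^\times$, the functor $M \mapsto M_\chi = M \otimes_{R, \chi} \C$ is exact.
By base change, $\chi(\Fitt_R(M)) = 0$ unless $M_\chi = 0$.
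For an endomorphism $\phi$ of a finitely generated $\Q[\Gamma]$-module, $\det(\phi) \in \Q[\Gamma]$ is defined by $\chi(\det(\phi)) = \det(\phi_\chi)$ for all $\chi$.
Empty determinants are $1$.
A \emph{lattice} is an $R$-module that is free of finite rank over $\Z$.

\subsection{Jacobian groups}

A graph $Y$ has a finite set $V_Y$ of vertices and a finite set $\bE_Y$ of directed edges.
Each $e \in \bE_Y$ has an origin $o(e)$, a terminus $t(e)$, and an opposite edge $\ol{e} \neq e$.
Loops and multiple edges are allowed.
Let $\Div(Y) = \bigoplus_{w \in V_Y} \Z[w]$, and let $\Div^0(Y)$ be the subgroup of elements whose coefficients sum to zero.
The Laplacian and the Jacobian group are
\[
\cL_Y[w] = \sum_{o(e) = w} ([w] - [t(e)]), \qquad
\Jac(Y) = \Div^0(Y)/\cL_Y \Div(Y).
\]
We use the same definition for disconnected graphs, for which $\kappa_Y = 0$.
This is needed only for $Y_0$ in Theorem \ref{thm:gen}(2).

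From now on $Y$ is connected.
Then $\Ker(\cL_Y)$ is generated by $\mathbf{1} = \sum_w [w]$ (see \cite{CP}).
Hence $\cL_Y$ induces an injection
\[
f_Y \colon \Div(Y)/\Z\mathbf{1} \longrightarrow \Div^0(Y)
\]
with finite cokernel $\Jac(Y)$.

\subsection{The element $\theta_Y$}\label{ss:theta}

Let $\Gamma$ act on $Y$ in any way.
Let $V$ and $\bE$ be the sets of orbits in $V_Y$ and $\bE_Y$, with stabilizers $\Gamma_v$ and $\Gamma_e$.
The maps $o$, $t$ and $e \mapsto \ol{e}$ descend to $\bE$, where $\ol{e} = e$ is now possible.
Choose a vertex $\wtil{v}$ in each $v \in V$.
For $e \in \bE$, choose an edge $\wtil{e}$ in $e$ and $\alpha(e) \in \Gamma$ such that
\[
o(\wtil{e}) = \wtil{o(e)}, \qquad t(\wtil{e}) = \alpha(e) \wtil{t(e)}.
\]

Let $F = \bigoplus_{v \in V} R y_v$ be a free module, and define $\pi \colon F \to \Div(Y)$ by $\pi(y_v) = [\wtil{v}]$.
This map is surjective with kernel $\bigoplus_v I_v y_v$, where $I_v$ is the ideal of $R$ generated by $\gamma - 1$ for $\gamma \in \Gamma_v$.
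Define $\ell_v \in \Q \otimes F$ and a matrix $L = (L_{vw})$ over $\Q[\Gamma]$ by
\[
\ell_v = \sum_{e \in \bE, \ o(e) = v} \frac{1}{\#\Gamma_e} \left( y_v - \alpha(e) y_{t(e)} \right) = \sum_{w \in V} L_{vw} y_w.
\]
If $o(e) = v$, the edges in the orbit $e$ with origin $\wtil{v}$ are the $\gamma \wtil{e}$ for $\gamma \in \Gamma_v/\Gamma_e$.
Therefore
\begin{equation}\label{eq:Lap}
\cL_Y[\wtil{v}] = \pi(N_{\Gamma_v} \ell_v).
\end{equation}
For $S \subset V$ we put $Z_S = \det (L_{vw})_{v, w \notin S}$.

Let $X$ be the quotient graph, in which the orbits with $\ol{e} = e$ are discarded.
Give its edge $e$ the weight $1/\#\Gamma_e$.
Then $\aug(L)$ is the weighted Laplacian matrix of $X$, so its rows and columns sum to zero.
By the matrix tree theorem, $\aug(Z_{\{v\}})$ is the weighted number of spanning trees of $X$, for every $v \in V$.
For a harmonic action this number is $\kappa_X$.

\begin{defn}\label{defn:theta}
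Fix $v_0 \in V$.
Put $S_\chi = \{ v \in V \mid \chi(\Gamma_v) \neq 1 \}$ if $\chi$ is non-trivial, and $S_\chi = \{v_0\}$ if $\chi$ is trivial.
We define $\theta_Y$ by $\chi(\theta_Y) = \chi(Z_{S_\chi})$ for all $\chi$.
\end{defn}

These values are compatible with Galois conjugation, so $\theta_Y \in \Q[\Gamma]$.
For an unramified covering, $L$ is the matrix of $\cL_Y$, and thus $\theta_Y = Z_{Y/X} + \kappa_X \eps$.

\begin{lem}\label{lem:theta}
The element $\theta_Y$ is a unit of $\Q[\Gamma]$ and is independent of the choices.
If $Y'$ is another connected graph with $\Gamma$-action and with the same $\Gamma$-set of vertices, then $\det(f_{Y'} f_Y^{-1}) = \theta_{Y'} \theta_Y^{-1}$.
\end{lem}

\begin{proof}
If $\chi$ is non-trivial, the source and the target of $(f_Y)_\chi$ are both $\Div(Y)_\chi$, with basis $[\wtil{v}]$ ($v \notin S_\chi$).
If $\chi$ is trivial, they have bases $[\wtil{v}]$ and $[\wtil{v}] - [\wtil{v_0}]$ ($v \neq v_0$), respectively.
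With respect to these bases, \eqref{eq:Lap} gives
\begin{equation}\label{eq:detf}
\det((f_Y)_\chi) = \chi(\theta_Y) \prod_{v \notin S_\chi} \#\Gamma_v.
\end{equation}
The left hand side is non-zero, so $\theta_Y$ is a unit.
For non-trivial $\chi$ it is the determinant of an endomorphism and hence is independent of the choices; the trivial character was treated above.
The last assertion follows by dividing the formulas \eqref{eq:detf} for $Y'$ and $Y$.
\end{proof}

\begin{rem}
Consider a harmonic action without flipped edges and a non-trivial $\chi$.
Then \eqref{eq:detf} is the value at $u = 1$ of the determinant in the three-term formula for the Artin--Ihara $L$-function of $\chi$; see \cite[\S 4.1]{Gam}.
This is why we call $\theta_Y$ a zeta value.
\end{rem}

\section{Reduction to algebraic problems}\label{sec:red}

In this section we express the ideal in Theorem \ref{thm:ram} through $\theta_Y$ and the Fitting ideals of two kinds of explicit modules.

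\subsection{A comparison lemma}

\begin{lem}\label{lem:compare}
Let $f, f' \colon B \to A$ be injective homomorphisms of lattices with finite cokernels.
Suppose that $f' - f$ factors through a free $R$-module.
Then
\[
\Fitt_R(\Cok(f')) = \det(f' f^{-1}) \Fitt_R(\Cok(f)),
\]
where $f' f^{-1}$ is regarded as an automorphism of $\Q \otimes A$.
\end{lem}

\begin{proof}
Take a surjection $q \colon P \to A$ with $P$ free of finite rank.
Put $W = q^{-1}(f(B))$ and $W' = q^{-1}(f'(B))$, so that the two cokernels are $P/W$ and $P/W'$.
By the hypothesis there is $g \colon B \to P$ with $qg = f' - f$.
Consider the endomorphism $\phi = 1 + g f^{-1} q$ of $\Q \otimes P$.
It is the identity on $\Ker(q)$ and satisfies $q \phi = f' f^{-1} q$.
Hence $\det(\phi) = \det(f' f^{-1})$.

The module $\phi(W)$ lies in $P$, contains $\Ker(q)$, and is mapped by $q$ onto $f'(B)$.
Thus $\phi(W) = W'$.
The lemma now follows from $\det(\phi w_1, \dots, \phi w_n) = \det(\phi) \det(w_1, \dots, w_n)$.
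\end{proof}

\subsection{The unramified part}

In the rest of this section the action is harmonic, so $\ell_v \in F$.
Define $\lambda \colon F \to R$ by $\lambda(y_v) = 1$ for all $v$, and put $F^0 = \lambda^{-1}(I)$.
Then $\ell_v \in F^0$ and $F^0 = \pi^{-1}(\Div^0(Y))$.
By \eqref{eq:Lap},
\begin{equation}\label{eq:Jac}
\Jac(Y) \simeq F^0 \Big/ \sum_{v \in V} \left( I_v y_v + R N_{\Gamma_v} \ell_v \right).
\end{equation}
For $S \subset V$, put $R_S = \Z[G_S]$ and $F_S = F \otimes_R R_S$, and let $F_S^0 \subset F_S$ be the kernel of $\aug \circ \lambda$.
We keep the symbols $y_v$, $\ell_v$, $\alpha(e)$, $\theta_Y$ for the images of these elements.
Define
\[
J^\ur = F_\emptyset^0 \Big/ \sum_{v \in V} R_\emptyset \ell_v.
\]
If $V_\ram = \emptyset$, this module is $\Jac(Y)$.

\begin{prop}\label{prop:ur}
Let $\ol{I}$ be the augmentation ideal of $R_\emptyset$.
Put $\ol{\eps} = N_{G_\emptyset}/\#G_\emptyset$ and $a = \sum_{e \in \bE} (1 - \alpha(e)) \in \ol{I}$.
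Then $a \equiv \ol{\rho_Y} - 1$ modulo $\ol{I}^2$, the element $a + \ol{\eps}$ is a unit of $\Q[G_\emptyset]$, and
\[
\Fitt_{R_\emptyset}(J^\ur) = \theta_Y \, (a + \ol{\eps})^{-1} \Fitt_{R_\emptyset}(\ol{I}/R_\emptyset a).
\]
\end{prop}

\begin{proof}
Since every $\Gamma_v$ has trivial image in $G_\emptyset$, there is an equivariant map $\beta \colon V_Y \to G_\emptyset$ with $\beta(\wtil{v}) = 1$ for all $v$.
In $G_\emptyset$ we have $\alpha(e) = \beta(t(e')) \beta(o(e'))^{-1}$ for every edge $e'$ in the orbit $e$.
Hence $\alpha(\ol{e}) = \alpha(e)^{-1}$.
If $\ol{e} = e$, the same formula shows that $\alpha(e)$ is the image of the element flipping $\wtil{e}$.
Thus $\prod_{e \in \bE} \alpha(e) = \ol{\rho_Y}$.
As $\rho_Y^2 = 1$, this proves the congruence.

Let $\chi$ be a non-trivial character of $G_\emptyset$, so that $S_\chi = \emptyset$.
If $\chi(a) = 0$, taking real parts gives $\chi(\alpha(e)) = 1$ for all $e$.
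Then $\chi(\theta_Y) = \det(\aug(L)) = 0$, contrary to Lemma \ref{lem:theta}.
So $a + \ol{\eps}$ is a unit.

Put $u = \sum_v y_v$ and $N = N_{G_\emptyset}$, and consider the lattices
\begin{align*}
B &= F_\emptyset/\Z N u = (R_\emptyset/(N)) \, u \oplus \bigoplus_{v \neq v_0} R_\emptyset y_v,\\
A &= F_\emptyset^0 = \ol{I} y_{v_0} \oplus \bigoplus_{v \neq v_0} R_\emptyset (y_v - y_{v_0}).
\end{align*}
The projection of $A$ to its first summand is $y \mapsto \lambda(y) y_{v_0}$.
The columns of $\aug(L)$ sum to zero, so $N \sum_v \ell_v = 0$.
Hence $y_v \mapsto \ell_v$ defines a map $f' \colon B \to A$, whose cokernel is $J^\ur$.
Define $f \colon B \to A$ by $f(u) = a y_{v_0}$ and $f(y_v) = y_v - y_{v_0}$ for $v \neq v_0$.
Its cokernel is $\ol{I}/R_\emptyset a$.

We have $\lambda(\sum_v \ell_v) = a$, so the component of $f' - f$ from $(R_\emptyset/(N)) u$ to $\ol{I} y_{v_0}$ vanishes.
Each of the other components has a free source or a free target.
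Therefore $f' - f$ factors through a free module.

It remains to compute determinants with respect to the above decompositions.
Let $\chi$ be non-trivial.
Both $(u, (y_v)_{v \neq v_0})$ and $(y_{v_0}, (y_v - y_{v_0})_{v \neq v_0})$ are unipotent transforms of the basis $(y_v)_{v \in V}$.
So $\det(f'_\chi) = \chi(\theta_Y)$, while $\det(f_\chi) = \chi(a)$.
For the trivial character the first summands disappear, and the two determinants are $\aug(Z_{\{v_0\}}) = \aug(\theta_Y)$ and $1$.
All these numbers are non-zero, so $f$ and $f'$ are injective with finite cokernels.
Moreover $\det(f' f^{-1}) = \theta_Y (a + \ol{\eps})^{-1}$.
Lemma \ref{lem:compare} for the group $G_\emptyset$ finishes the proof.
\end{proof}

\subsection{The contribution of ramification}

For subgroups $H_1, \dots, H_r$ ($r \geq 1$) of $\Gamma$, put
\[
M^0(\Gamma; H_1, \dots, H_r) = \Ker \Big( \bigoplus_{j=1}^r \Z[\Gamma/H_j] \longrightarrow \Z \Big),
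\]
where the map is the sum of the augmentations.
For $\emptyset \neq S \subset V$ we write $M_S^0 = M^0(G_S; (\ol{\Gamma_v})_{v \in S})$.

\begin{thm}\label{thm:red}
We have
\[
\Fitt_R(\Jac(Y))
= \cN_\emptyset \Fitt_{R_\emptyset}(J^\ur)
+ \theta_Y \sum_{\emptyset \neq S \subset V_\ram} \cN_S \Fitt_{R_S}(M_S^0).
\]
\end{thm}

\begin{proof}
\emph{Step 1: a presentation.}
Choose a surjection $\partial \colon \Omega \to I$ with $\Omega$ free of finite positive rank, and put
\[
P = \{ (\omega, y) \in \Omega \oplus F \mid \partial \omega = \lambda(y) \}.
\]
For any $v_1 \in V$, forgetting the coefficient of $y_{v_1}$ gives an isomorphism
\begin{equation}\label{eq:Pfree}
P \simeq \Omega \oplus \bigoplus_{v \neq v_1} R y_v.
\end{equation}
So $P$ is free, say of rank $n$, and $P_S = P \otimes_R R_S$ is described by the same equation over $R_S$.
The second projections $q \colon P \to F^0$ and $q_S \colon P_S \to F_S^0$ are surjective.

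Put $W = q^{-1}(\bigoplus_v I_v y_v)$, and choose a lift $\hat{\ell}_v \in P$ of each $\ell_v$.
For $S \subset V$, let $\fd_S \subset R$ be the ideal generated by the determinants of the $n$-tuples that consist of the $\hat{\ell}_v$ with $v \notin S$ and of $n - \#(V \setminus S)$ elements of $W$.
By \eqref{eq:Jac}, $\Jac(Y)$ is the quotient of $P$ by $W$ and the elements $N_{\Gamma_v} \hat{\ell}_v$.
Therefore
\begin{equation}\label{eq:expand}
\Fitt_R(\Jac(Y)) = \sum_{S \subset V} \cN_S \fd_S.
\end{equation}
The term $\cN_S \fd_S$ depends only on the image of $\fd_S$ in $R_S$.

\emph{Step 2: base change.}
We claim that the image of $W$ in $P_S$ is
\[
W_S = q_S^{-1} \Big( \bigoplus_{v \in S} I_v R_S \, y_v \Big).
\]
The image lies in $W_S$ and is mapped by $q_S$ onto $q_S(W_S)$.
So it suffices to show that it contains every element of the form $(\ol{\omega}, 0) \in P_S$.
Lift $\ol{\omega}$ to $\omega \in \Omega$.
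Then $\partial \omega$ lies in $\Ker(R \to R_S) = \sum_{v \notin S} I_v$, say $\partial \omega = \sum_{v \notin S} c_v$ with $c_v \in I_v$.
The element $(\omega, \sum_{v \notin S} c_v y_v)$ of $W$ maps to $(\ol{\omega}, 0)$, as required.

\emph{Step 3: the term $S = \emptyset$.}
Since $W_\emptyset = \Ker(q_\emptyset)$, the module $J^\ur$ is the quotient of $P_\emptyset$ by $W_\emptyset$ and the $\hat{\ell}_v$.
By Step 2, its Fitting ideal is the image of $\sum_S \fd_S$.
Each $\cN_S$ divides $\cN_\emptyset$, so
\begin{equation}\label{eq:sandwich}
\cN_\emptyset \fd_\emptyset \subset \cN_\emptyset \Fitt_{R_\emptyset}(J^\ur) = \sum_{S \subset V} \cN_\emptyset \fd_S \subset \Fitt_R(\Jac(Y)).
\end{equation}
We may therefore replace $\cN_\emptyset \fd_\emptyset$ in \eqref{eq:expand} by $\cN_\emptyset \Fitt_{R_\emptyset}(J^\ur)$.

\emph{Step 4: the terms $S \neq \emptyset$.}
Use \eqref{eq:Pfree} with $v_1 \in S$.
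It gives $P_S = P' \oplus \bigoplus_{v \notin S} R_S y_v$, where $P'$ is the free module of pairs $(\omega, y)$ with $y$ supported on $S$.
We have $W_S \subset P'$, and $q_S$ induces $P'/W_S \simeq M_S^0$.
Hence the matrices defining $\fd_S$ become block triangular over $R_S$.
One diagonal block is $(L_{vw})_{v, w \notin S}$.
By Step 2, the other is formed by arbitrary elements of $W_S$.
Thus
\[
\cN_S \fd_S = \cN_S Z_S \Fitt_{R_S}(M_S^0).
\]

Let $\chi$ be a character of $G_S$ that does not vanish on $\Fitt_{R_S}(M_S^0)$, so that $(M_S^0)_\chi = 0$.
If $\chi$ is non-trivial, this says that $\chi(\Gamma_v) \neq 1$ for all $v \in S$, and so $S = S_\chi \subset V_\ram$.
If $\chi$ is trivial, it says that $\#S = 1$.
In both cases $\chi(Z_S) = \chi(\theta_Y)$.
It follows that
\[
\cN_S \fd_S = \theta_Y \cN_S \Fitt_{R_S}(M_S^0).
\]

Finally suppose that $S \not\subset V_\ram$.
By what we have just seen, the term vanishes unless $S = \{v\}$ with $\Gamma_v = 1$.
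In that case $\cN_S = \cN_\emptyset$, and the term lies in $\cN_\emptyset \Fitt_{R_\emptyset}(J^\ur)$ by \eqref{eq:sandwich}.
So these $S$ can be omitted.
\end{proof}

\section{Algebraic results}\label{sec:alg}

In this section $\Gamma$ is any finite abelian group, decomposed as in \S \ref{ss:main_unr}.
We compute the Fitting ideals left over in Proposition \ref{prop:ur} and Theorem \ref{thm:red}.
We shall use the identities
\begin{equation}\label{eq:ident}
\tau_l \nu_l = 0, \qquad \tau_l D_l = n_l - \nu_l.
\end{equation}

\subsection{Statement}

Put $[s] = \{1, \dots, s\}$, and let $\Omega = \bigoplus_{l \in [s]} R x_l$ be a free module.
For $U \subset [s]$, let $x_U \in \bigwedge \Omega$ be the exterior product of the $x_l$ with $l \in U$, in increasing order.
We write $\xi_U$ for the coefficient of $x_U$ in $\xi \in \bigwedge \Omega$.

For $Q \subset [s]$, put $\nu_Q = \prod_{l \in Q} \nu_l$ and $I_Q = (\tau_l \mid l \in Q)$.
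Let $\partial_Q$ be the $R$-linear antiderivation of $\bigwedge \Omega$ that sends $x_l$ to $\tau_l$ for $l \in Q$ and to $0$ for $l \notin Q$.
Then $\partial = \partial_{[s]}$ is the Koszul differential, and $\partial \Omega = I$.

For $\gamma = \sigma_1^{m_1} \cdots \sigma_s^{m_s}$ with $0 \leq m_l < n_l$, its vector of Fox derivatives is
\[
\delta \gamma = \sum_{l=1}^s \sigma_1^{m_1} \cdots \sigma_{l-1}^{m_{l-1}} \Big( \sum_{i=0}^{m_l - 1} \sigma_l^i \Big) x_l.
\]
It satisfies $\partial \delta \gamma = \gamma - 1$.
For a subset $C \subset \Gamma$ we put $\delta C = \bigwedge_{\gamma \in C} \delta \gamma$, in any order, with $\delta \emptyset = 1$.

\begin{defn}\label{defn:G}
For $\xi \in \bigwedge^d \Omega$ we define an ideal of $R$ by
\[
\cJ(\xi) = \sum \nu_J \, I_{Q_1}^{\#Q_1 - 2} \cdots I_{Q_k}^{\#Q_k - 2} \cdot (\partial_{Q_1} \cdots \partial_{Q_k} \xi)_U.
\]
The sum is over the decompositions $[s] = J \sqcup U \sqcup Q_1 \sqcup \cdots \sqcup Q_k$ with $k \geq 0$, $\#Q_i \geq 2$ and $\#U + k = d$.
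For subgroups $H_1, \dots, H_r$ with generating sets $\Sigma_1, \dots, \Sigma_r$, we put
\[
\cG(\Gamma; H_1, \dots, H_r) = \sum_{C_1, \dots, C_r} \cJ(\delta C_1 \wedge \partial \delta C_2 \wedge \cdots \wedge \partial \delta C_r),
\]
where $C_j$ runs over the subsets of $\Sigma_j$, with $C_j \neq \emptyset$ for $j \geq 2$.
\end{defn}

\begin{thm}\label{thm:alg}
The following hold.
\begin{itemize}
\item[(1)]
Let $a \in I$ and $\gamma \in \Gamma$ satisfy $a \equiv \gamma - 1$ modulo $I^2$.
Then
\[
\Fitt_R(I/Ra) = (a + \eps) \, \wtil{\cF}(\Gamma, \gamma).
\]
\item[(2)]
For any subgroups $H_1, \dots, H_r$, we have
\[
\Fitt_R(M^0(\Gamma; H_1, \dots, H_r)) = \cG(\Gamma; H_1, \dots, H_r).
\]
In particular, the right hand side is independent of all choices.
\item[(3)]
For cyclic subgroups, formula \eqref{eq:Gcyc} holds.
\end{itemize}
\end{thm}

The case $a = \#\Gamma - N_\Gamma$ of (1) is \cite[Proposition 4.3]{Kat}.

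\begin{proof}[Proof of Theorem \ref{thm:ram}, assuming Theorem \ref{thm:alg}]
Proposition \ref{prop:ur} and part (1) for the group $G_\emptyset$ give $\Fitt_{R_\emptyset}(J^\ur) = \theta_Y \cA_\emptyset$.
Part (2) for the group $G_S$ gives $\Fitt_{R_S}(M_S^0) = \cA_S$.
Substitute these into Theorem \ref{thm:red}.
\end{proof}

\subsection{Key proposition}

Let $K = \Ker(\partial \colon \Omega \to R)$.
It is generated by the elements
\begin{equation}\label{eq:Kgen}
\nu_l x_l, \qquad z_{ll'} = \partial(x_l \wedge x_{l'}) = \tau_l x_{l'} - \tau_{l'} x_l \quad (l \neq l').
\end{equation}
This expresses the exactness of the tensor product of the periodic resolutions of $\Z$ over the groups $\langle \sigma_l \rangle$; see \cite[\S 4.3]{Kat}.
We identify $\bigwedge^s \Omega$ with $R$ by means of $x_{[s]}$.

\begin{prop}\label{prop:key}
Let $0 \leq d \leq s$ and $\xi \in \bigwedge^d \Omega$.
Then the elements $\xi \wedge w_1 \wedge \cdots \wedge w_{s-d}$ with $w_i \in K$ generate the ideal $\cJ(\xi)$.
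\end{prop}

For a set $E$ of two-element subsets of $[s]$, put $z_E = \bigwedge_{\{l, l'\} \in E} z_{ll'}$, which is defined up to sign.
We view $E$ as the edge set of a simple graph and treat connected graphs first.

\begin{claim}\label{claim:tree}
Let $Q \subset [s]$ with $\#Q \geq 2$, and let $E$ run over the connected graphs with vertex set $Q$.
Then $z_E = 0$ unless $E$ is a tree, and the $z_E$ generate $I_Q^{\#Q - 2} \, \partial x_Q$.
\end{claim}

\begin{proof}
Since $\partial z_{ll'} = 0$, for any $Q' \subset [s]$ and $l \in Q'$ we have
\begin{equation}\label{eq:grow}
\partial x_{Q'} \wedge z_{ll'} = \partial(x_{Q'} \wedge z_{ll'}) = \tau_l \, \partial(x_{Q'} \wedge x_{l'}).
\end{equation}
This is zero if also $l' \in Q'$.
Order $E$ so that each edge after the first meets an earlier one, and apply \eqref{eq:grow} repeatedly.
The result is zero if some edge closes a cycle.
Otherwise it is $\pm \partial x_Q$ times a monomial of degree $\#Q - 2$ in the $\tau_l$ with $l \in Q$.

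We show by induction on $\#Q$ that every such monomial $\prod_{l \in Q} \tau_l^{f_l}$ occurs.
This is clear for $\#Q = 2$.
For $\#Q \geq 3$, choose $l, l' \in Q$ with $f_l \geq 1$ and $f_{l'} = 0$.
Take a tree on $Q \setminus \{l'\}$ that gives the monomial with $f_l$ lowered by one, and add the edge $\{l, l'\}$.
By \eqref{eq:grow}, the new tree gives the required monomial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We may take the $w_i$ among the generators \eqref{eq:Kgen}.
A non-zero product of them has the form $\pm \nu_J x_J \wedge z_E$ with $\#J + \#E = s - d$.
Since $\nu_l x_l \wedge z_{ll'} = 0$ by \eqref{eq:ident}, no edge of $E$ meets $J$.
By Claim \ref{claim:tree}, $E$ is a forest.

Let $Q_1, \dots, Q_k$ be the vertex sets of those components of $E$ that contain an edge.
Let $U$ be the complement of $J \cup Q_1 \cup \cdots \cup Q_k$.
The condition $\#J + \#E = s - d$ then reads $\#U + k = d$.
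By Claim \ref{claim:tree}, the products belonging to a given decomposition of $[s]$ contribute the ideal
\[
\nu_J \, I_{Q_1}^{\#Q_1 - 2} \cdots I_{Q_k}^{\#Q_k - 2} \cdot \xi \wedge x_J \wedge \partial x_{Q_1} \wedge \cdots \wedge \partial x_{Q_k}.
\]

If $\eta$ and $\eta'$ are homogeneous with degrees summing to $s+1$, then $\eta \wedge \eta' = 0$.
Applying $\partial_{Q_i}$ gives $\eta \wedge \partial_{Q_i} \eta' = \pm \partial_{Q_i} \eta \wedge \eta'$.
Now $\partial x_{Q_i} = \partial_{Q_i} x_{Q_i}$, and $\partial_{Q_i}$ kills $x_J$, $x_{Q_j}$ and $\partial x_{Q_j}$ for $j \neq i$.
So we can move the operators $\partial_{Q_i}$ onto $\xi$ one at a time, and we obtain
\begin{align*}
\xi \wedge x_J \wedge \partial x_{Q_1} \wedge \cdots \wedge \partial x_{Q_k}
&= \pm (\partial_{Q_1} \cdots \partial_{Q_k} \xi) \wedge x_{[s] \setminus U}\\
&= \pm (\partial_{Q_1} \cdots \partial_{Q_k} \xi)_U.
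\end{align*}
Summing over the decompositions gives $\cJ(\xi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}}

(1)
Choose $\xi = \sum_l b_l x_l$ with $\partial \xi = a$.
Then $I/Ra \simeq \Omega/(K + R\xi)$, so Proposition \ref{prop:key} gives
\begin{equation}\label{eq:Ia}
\Fitt_R(I/Ra) = \cJ(1) + \cJ(\xi).
\end{equation}
For $d = 0$ the only decomposition is $J = [s]$, so $\cJ(1) = (N_\Gamma)$.
For $d = 1$ there are two types.
If $k = 0$ and $U = \{l\}$, we get $(\hat{\nu}_l b_l)$.
If $k = 1$ and $U = \emptyset$, then $Q_1 = [s] \setminus J$, and by \eqref{eq:ident} we get
\[
\nu_J \, I_{Q_1}^{s - 2 - \#J} \, \partial_{Q_1} \xi = a \, \nu_J \, I^{s - 2 - \#J}.
\]
The ideals of the second type add up to $a \cM(\Gamma)$.
Hence
\[
\Fitt_R(I/Ra) = (N_\Gamma) + \sum_{l=1}^s (\hat{\nu}_l b_l) + a \cM(\Gamma).
\]
Again by \eqref{eq:ident},
\[
a \, \frac{\hat{\nu}_l D_l}{n_l} = \hat{\nu}_l b_l \, \frac{n_l - \nu_l}{n_l} = \hat{\nu}_l b_l - \frac{\aug(b_l)}{n_l} N_\Gamma.
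\]
Write $\gamma = \prod_l \sigma_l^{m_l}$.
The isomorphism $I/I^2 \simeq \Gamma$ shows that $\aug(b_l) \equiv m_l \pmod{n_l}$.
So modulo $(N_\Gamma)$ we may replace $\hat{\nu}_l b_l$ by $(a \hat{\nu}_l D_l + m_l N_\Gamma)/n_l$.
Since $(a + \eps)(1 - \eps) = a$ and $(a + \eps) N_\Gamma = N_\Gamma$, comparison with \eqref{eq:Ftilde} proves (1).

\smallskip
(2)
Consider the surjection
\begin{align*}
\Omega \oplus \bigoplus_{j=2}^r R y_j &\longrightarrow M^0(\Gamma; H_1, \dots, H_r),\\
\omega + \sum_{j \geq 2} c_j y_j &\longmapsto \Big( \partial \omega - \sum_{j \geq 2} c_j, \ c_2, \dots, c_r \Big).
\end{align*}
Its kernel is generated by $K$ and the elements
\[
\delta h \quad (h \in \Sigma_1), \qquad
\delta h + (h-1) y_j \quad (h \in \Sigma_j, \ j \geq 2).
\]
Indeed, these lie in the kernel.
Given any element of the kernel, we can use the second family to make all $c_j$ zero, and then the first family to make $\partial \omega$ zero.

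For $C_j \subset \Sigma_j$ with $j \geq 2$, we have
\[
\bigwedge_{h \in C_j} (\delta h + (h-1) y_j) = \delta C_j + y_j \wedge \partial \delta C_j.
\]
In a product of top degree, only the terms containing every $y_j$ survive.
So a non-zero maximal minor has $C_j \neq \emptyset$ for all $j \geq 2$.
The minors with this property are, up to sign, exactly the elements of $\bigwedge^s \Omega$ of the form
\[
\delta C_1 \wedge \partial \delta C_2 \wedge \cdots \wedge \partial \delta C_r \wedge w_1 \wedge \cdots \wedge w_i
\qquad (i \geq 0, \ w_1, \dots, w_i \in K).
\]
Now (2) follows from Proposition \ref{prop:key}.

\smallskip
(3)
Take $\Sigma_j = \{h_j\}$ and put $b = \prod_{j \geq 2} (h_j - 1)$.
By Definition \ref{defn:G}, \eqref{eq:Ia} and (1),
\[
\cG(\Gamma; H_1, \dots, H_r) = b \, (\cJ(1) + \cJ(\delta h_1)) = b \, (h_1 - 1 + \eps) \, \wtil{\cF}(\Gamma, h_1).
\]
This is the assertion for $r = 1$.
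For $r \geq 2$ we have $b \eps = 0$, so the right hand side equals $b (h_1 - 1) \cF(\Gamma)$.
\qed

\subsection{Examples}

\begin{eg}
Let $s = 2$ and $n_1, n_2 \geq 2$.
Let $Y$ be the complete bipartite graph on $\Gamma/\langle \sigma_1 \rangle \sqcup \Gamma/\langle \sigma_2 \rangle$.
The quotient is a single edge and $\theta_Y = 1$.
The four subsets $S$ in Theorem \ref{thm:ram} contribute $(\nu_1 \nu_2)$, $(\nu_1)$, $(\nu_2)$ and $(\tau_1 \tau_2)$.
Thus $\Fitt_R(\Jac(Y)) = (\nu_1, \nu_2, \tau_1 \tau_2)$.
\end{eg}

\begin{eg}
Let $\Gamma = (\Z/2\Z)^s$ with $s \geq 1$ act on the hypercube $Y$ by translations.
Every edge is flipped, $\rho_Y = \sigma_1 \cdots \sigma_s$, and $\theta_Y = \eps - \sum_l \tau_l$.
Theorem \ref{thm:ram} gives
\[
\Fitt_R(\Jac(Y)) = (\hat{\nu}_1, \dots, \hat{\nu}_s) + (\tau_1 + \cdots + \tau_s) \cM(\Gamma).
\]
\end{eg}

\begin{eg}
For non-cyclic subgroups, the determinants in Definition \ref{defn:G} need not factor as in \eqref{eq:Gcyc}.
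Let $p$ be an odd prime and $\Gamma = (\Z/p\Z)^4$, and take
\[
\Sigma_1 = \{\sigma_1, \sigma_2\}, \qquad \Sigma_2 = \{\sigma_3, \sigma_4\}, \qquad \Sigma_3 = \{\sigma_1 \sigma_3, \sigma_2 \sigma_4\}.
\]
Each $\xi = \delta C_1 \wedge \partial \delta C_2 \wedge \partial \delta C_3$ has coefficients in $I^2$.
So the terms of $\cJ(\xi)$ with $J \neq \emptyset$ or $k \geq 1$ lie in $(p) + I^3$.
The only other term has $C_j = \Sigma_j$ for all $j$, and it is generated by $\sigma_1 \tau_2 \tau_3 - \sigma_2 \tau_1 \tau_4$.
Hence the image of $\cG(\Gamma; H_1, H_2, H_3)$ in $R/((p) + I^3)$ is spanned by the irreducible quadratic form $\tau_2 \tau_3 - \tau_1 \tau_4$.
\end{eg}

\section{Results for arbitrary actions}\label{sec:gen}

In this section the action need not be harmonic.
We use only \S \ref{sec:graphs}, Lemma \ref{lem:compare} and \eqref{eq:ident}.

\subsection{Proof of Theorem \ref{thm:gen}(1)}

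We first consider the effect of attaching a free orbit of leaves to $Y$.
Choose $v \in V$, and for each $\gamma \in \Gamma$ join a new vertex $\gamma \wtil{z}$ to $\gamma \wtil{v}$ by one edge.
This does not change $Y^\sing$.
It does not change the $R$-module $\Jac(Y)$ either, since the relation at a new vertex identifies that vertex with its neighbor.

The matrix $L$ acquires the row $\ell_z = y_z - y_v$, and $\ell_v$ is replaced by $\ell_v - \ell_z$.
Let $S$ be a set of old orbits.
If $v \notin S$, add the row $z$ to the row $v$ in the matrix defining $Z_S$; otherwise leave the matrix as it is.
In either case, expansion along the column $z$ shows that $Z_S$ is unchanged.
The sets $S_\chi$ are also unchanged, and hence so is $\theta_Y$.

Now let $Y$ and $Y'$ have isomorphic singular subgraphs.
The vertices outside these subgraphs form free orbits.
After attaching leaves, we may therefore assume that $V_Y = V_{Y'}$ as $\Gamma$-sets and that $Y^\sing = Y'^{\,\sing}$ under this identification.

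Let $\langle \, , \rangle$ be the standard inner product on $\Div(Y)$, and put $b_e = [t(e)] - [o(e)]$ for $e \in \bE_Y$.
Then
\[
f_Y(D) = \sum_{\{e, \ol{e}\}} \langle b_e, D \rangle \, b_e.
\]
The non-singular edges admit a $\Gamma$-stable orientation $O$, and $\Z[O]$ is a free $R$-module.
Their contribution to $f_Y$ is the composite of the $R$-linear maps
\[
\Div(Y)/\Z\mathbf{1} \longrightarrow \Z[O] \longrightarrow \Div^0(Y)
\]
given by $D \mapsto \sum_{e \in O} \langle b_e, D \rangle e$ and $e \mapsto b_e$.
The same holds for $Y'$, and the singular edges contribute equally to $f_Y$ and $f_{Y'}$.
So $f_{Y'} - f_Y$ factors through a free module.
Lemmas \ref{lem:compare} and \ref{lem:theta} now give
\[
\Fitt_R(\Jac(Y')) = \theta_{Y'} \theta_Y^{-1} \Fitt_R(\Jac(Y)),
\]
which is the assertion.
\qed

\subsection{Proof of Theorem \ref{thm:gen}(2)}

Put $\tau = \sigma - 1$ and $N = N_\Gamma$.
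Let $v_0$ be a fixed vertex, and let $k$ be the number of free orbits of vertices.
Forgetting the coefficient of $v_0$ identifies $\Div^0(Y)$ with $\Z^m \oplus R^k$.
The relation $\cL_Y[v_0]$ is redundant, because $\cL_Y \mathbf{1} = 0$.
By \eqref{eq:Lap}, $\Jac(Y)$ is therefore generated by the $y_v$ with $v \neq v_0$, subject to the $m$ relations $\tau y_v$ for fixed $v$ and to the rows of a square matrix over $R$ of the form
\[
M = \begin{pmatrix} L_0 + N M_1 & N M_2 \\ M_3 & L' \end{pmatrix}.
\]
Here $L_0$ is the Laplacian matrix of $Y_0$ with the row and column $v_0$ removed, and $L'$ is the submatrix of $L$ indexed by the free orbits.

We have $\aug(\det M) = p^m \aug(\theta_Y)$ by \eqref{eq:detf}.
For non-trivial $\chi$ we have $\chi(\det L') = \chi(\theta_Y)$, and so $\chi(\det M) = \kappa_{Y_0} \chi(\theta_Y)$.
Thus
\[
\det M = \theta_Y \, (p^m \eps + \kappa_{Y_0} (1 - \eps)).
\]
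If $m = 0$, both sides of the asserted formula equal $(\theta_Y)$.
Assume now that $m \geq 1$.

A maximal minor that uses exactly $i \geq 1$ of the relations $\tau y_v$ equals $\pm \tau^i$ times a minor of $M$ of size $m + k - i$ containing the last $k$ columns.
All such minors of $M$ occur.
Since $\tau N = 0$, we may replace $N$ by $0$ in computing them.
They then vanish unless they contain the last $k$ rows.
The remaining ones are $\det L'$ times the minors of $L_0$ of size $m - i$.
Let $\ff_i \subset \Z$ be the ideal generated by the latter.
As $\tau \det L' = \tau \theta_Y$, we obtain
\[
\Fitt_R(\Jac(Y)) = (\det M) + \theta_Y \sum_{i=1}^m \tau^i \ff_i R.
\]

Put $c' = \max\{c, 1\} \leq m$.
It remains to show that the last sum is $\tau^{c'} R$.
The matrix $L_0$ presents $\Jac(Y_0)$.
Its Smith normal form shows that $\ff_i \subset p^{c-i} \Z$ for $i \leq c$, and that $\ff_{c'}$ contains an integer $b$ prime to $p$.
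By \eqref{eq:ident} we have $p \tau \in \tau^2 R$.
Hence every summand lies in $\tau^{c'} R$.
Conversely, the sum contains $b \tau^{c'}$.
Since $\ff_m = \Z$, it also contains $\tau^m R$, and in particular $p^m \tau^{c'}$.
So it contains $\tau^{c'}$.
\qed

\subsection{The stabilizers do not suffice}

We finish with the counterexample announced in \S \ref{ss:main_gen}.

\begin{eg}\label{eg:counter}
Let $\Gamma = \langle \sigma \rangle$ have prime order $p$, and put $\tau = \sigma - 1$.
Let $Y_0$ be a cycle of length $p^2$ with one loop added.
Let $Y_0'$ consist of two cycles of length $p$ with one common vertex, together with a pendant path of length $(p-1)^2$.
Both graphs have $p^2$ vertices and $p^2 + 1$ undirected edges.
Their Jacobian groups are $\Z/p^2\Z$ and $(\Z/p\Z)^2$.

Form $Y$ and $Y'$ by attaching $p$ leaves at one vertex of each graph.
Let $\Gamma$ permute these leaves cyclically and fix $Y_0$ and $Y_0'$.
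Both actions are faithful, and they have isomorphic $\Gamma$-sets of vertices and of edges.
Definition \ref{defn:theta} gives
\[
\theta_Y = \theta_{Y'} = p^{3 - p^2} \eps + (1 - \eps).
\]
However, by Theorem \ref{thm:gen}(2),
\[
\Fitt_R(\Jac(Y)) = (p^2, \tau), \qquad \Fitt_R(\Jac(Y')) = (p^2, \tau^2).
\]
These ideals have different images in $R/pR \simeq \bF_p[\tau]/(\tau^p)$.
\end{eg}

\end{document}
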